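\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sech}{sech}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\C{\mathcal{C}}
\def\NN{\mathcal{N}}
\def\e{\varepsilon}

\begin{document}
\title[Crystallization for orthonormal NLS systems]{Existence and crystallization of ground states for the one-dimensional system of orthonormal nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ orthonormal functions on the line with the focusing interaction $-\int\rho^p$, where $p$ is slightly below the cubic exponent $2$. We prove that ground states exist for every $N$, and that their bulk converges as $N\to\infty$ to a periodic state with one particle per period. The period is asymptotic to $(2-p)^{-1/2}$. In this range of exponents, this settles the existence and crystallization problems of Gontier, Lewin and Nazar. The proof combines a profile decomposition for density operators, uniform in $N$, with a balance law for the force between neighboring profiles.
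\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup of the problem}
For $L^2$-orthonormal functions $u_1,\dots,u_N\in H^1(\R)$, let
$$\gamma=\sum_{j=1}^N|u_j\rangle\langle u_j|,\qquad \rho_\gamma=\sum_{j=1}^N|u_j|^2.$$
Given $1<p<3$ and $g>0$, we study the minimization problem
\begin{equation}\label{J}
J(N)=\inf_\gamma\E(\gamma),\qquad \E(\gamma)=\Tr(-\partial_x^2\gamma)-\frac gp\int_\R\rho_\gamma^p\,dx .
\end{equation}
It describes $N$ fermions with a local attraction, such as the exchange term of Kohn--Sham theory. A minimizer is called a \emph{ground state}. In a suitable basis it solves
\begin{equation}\label{EL}
-u_j''-g\rho_\gamma^{p-1}u_j=\lambda_ju_j,\qquad j=1,\dots,N.
\end{equation}

The value of $g$ can be changed by a dilation, and we fix it as follows. Put $\alpha=p-1$, $\e=2-p$ and
$$U(x)=p\sech^2(\alpha x),\qquad Q(x)=c_p\sech^{1/\alpha}(\alpha x),\qquad g=p\,c_p^{-2\alpha},$$
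where $c_p>0$ is such that $\|Q\|_{2}=1$. Then $U=gQ^{2\alpha}$ and $-Q''-UQ=-Q$. Up to translation and phase, $Q$ is the only normalized solution of \eqref{EL} with $N=1$.

Gontier, Lewin and Nazar \cite{GLN} studied \eqref{J} in all dimensions. On the line, they proved that for every $1<p<2$ ground states exist for infinitely many $N$. They obtained all $N$ when $p$ is below a threshold of about $1.6$. Their computations show densities with regularly spaced peaks, and their work leads to two questions.
\begin{enumerate}
\item Do ground states exist for every $N$ beyond that threshold?
\item Do they crystallize, that is, become periodic as $N\to\infty$?
\end{enumerate}

The second question is an instance of the crystallization problem \cite{BL}. A parallel conjecture for the Lieb--Thirring inequality is stated in \cite{FGL2}. Periodicity is known for the Peierls model on a lattice \cite{KL} and for a one-dimensional Thomas--Fermi--von Weizs\"acker model \cite{BLB}. In \eqref{J} there is neither a lattice nor a set of nuclei, and the only repulsion comes from orthogonality. To our knowledge, periodicity has not been proved for any $p$.

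For $p=2$, Frank, Gontier and Lewin \cite{FGL1} showed that $J(N)=NJ(1)$ and that there is no ground state with $N\ge2$. Chen, Guo, Luo and Wei recently studied the cubic system \cite{CGLW2} and exponents near $2$ \cite{CGLW1}. As far as we know, these works concern a fixed number of particles. The sharp one-dimensional Lieb--Thirring inequalities of \cite{RS,OA} are dual to exponents $p>2$.

\subsection{Existence and crystallization}
We answer both questions for $p$ close to $2$.

\begin{theorem}[Crystallization]\label{main}
There exist $p_0<2$ and numbers $R_p$, $p_0<p<2$, with
$$\lim_{p\uparrow2}\sqrt{2-p}\,R_p=1,$$
such that the following hold for every $p\in(p_0,2)$.
\begin{enumerate}
\item (Existence) For every $N$ there is a ground state, and $J(N)<J(K)+J(N-K)$ for $0<K<N$.
\item (Structure) Every ground state $\gamma$ with $N$ particles has centers $x_1<\dots<x_N$ such that, for all $i,j$,
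$$|x_{i+1}-x_i-R_p|+|\lambda_j+1|+\Big\|\rho_\gamma-\sum_{m=1}^NQ(\cdot-x_m)^2\Big\|_\infty\le e^{-R_p/30}.$$
\item (Crystallization) There is an even, nonconstant, $R_p$-periodic function $\rho_\infty>0$ with the following properties. The lowest Bloch band of $-\partial_x^2-g\rho_\infty^{p-1}$ is isolated, and its spectral projection $\gamma_\infty$ has density $\rho_\infty$. If $\gamma_N$ are any ground states, with centers $x_i^N$, and $\min\{i_N,N-i_N\}\to\infty$, then
$$\gamma_N(x+x^N_{i_N},\,x'+x^N_{i_N})\longrightarrow\gamma_\infty(x,x')$$
locally uniformly in $(x,x')$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The number $p_0$ does not depend on $N$. In (3) the exponent is fixed, and the limit is exactly periodic.
\end{remark}

\begin{remark}
We obtain $p_0$ by compactness, so it is not explicit. Existence for all $N$ between the threshold of \cite{GLN} and $p_0$ remains open. So does crystallization for $p\le p_0$ and in higher dimensions.
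\end{remark}

Our starting point is the method of Hong, Kwon and Yoon \cite{HKY} for the kinetic energy inequality. They describe a sequence of density operators by its \emph{profiles}, the weak-$*$ limits of its translates. They then compare energies to decide which profiles can occur, and describe the extremizer by a self-consistent equation. We apply this scheme to ground states with $p\to2$ and arbitrary $N$. The total kinetic energy is then unbounded, so the comparison has to be made in finite windows. It shows that every nonzero profile is a single soliton.

In \cite{HKY} only one profile survives. Here there are $N$ of them, and we have to locate them. Using reflection coefficients, we show that the force across a gap of length $R$ is essentially a multiple of $e^{-2R}(\e R^2-1)$. It vanishes for a ground state, and this determines every gap up to an exponentially small error. Existence then follows from the binding argument of \cite{GLN}. Finally, we prove that there is only one infinite chain in equilibrium. It must coincide with its own shift, and so it is periodic.

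\subsection{Organization of the paper}
Section 2 collects facts on ground states and on potentials with distant wells. Section 3 contains the profile decomposition, and Section 4 the computation of the force. Parts (1) and (2) of Theorem \ref{main} are proved in Section 5, and part (3) in Section 6.

\subsection{Notations}
We always assume that $\e\ge0$ is small. The constants $c,C>0$, and those in $O(\cdot)$, are independent of $p$ and $N$ unless we say otherwise. We write $H_V=-\partial_x^2-V$. With $A=4^{1/\alpha}c_p^2$, we have
\begin{equation}\label{tail}
Q(x)^2=Ae^{-2|x|}\big(1+O(e^{-2\alpha|x|})\big),\qquad gA^\alpha=4p,\qquad A=2+O(\e).
\end{equation}
We put $e_p=\E(|Q\rangle\langle Q|)$. At $p=2$ we have $Q=2^{-1/2}\sech$, $g=4$ and $e_2=-\frac13$.

\section{Preliminaries}

\subsection{Ground states}
We use the following published facts. The second is the concentration-compactness criterion for \eqref{J}.

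\begin{lemma}[\cite{GLN}]\label{GLN}
We have $J(N)\le J(K)+J(N-K)$ for $0<K<N$. If all these inequalities are strict, then $J(N)$ is attained. Every ground state $\gamma$ is the spectral projection of $H_V$, $V=g\rho_\gamma^\alpha$, onto its $N$ lowest eigenvalues $\lambda_1<\dots<\lambda_N<0$.
\end{lemma}

Set $J(0)=0$. Since $J(1)\le e_p<0$, the sequence $J$ decreases. A finite-rank operator $0\le\gamma'\le1$ whose trace is at most an integer $M$ is a convex combination of projections of rank at most $M$. As $\E$ is concave, such an operator satisfies
\begin{equation}\label{relax}
\E(\gamma')\ge J(M).
\end{equation}

\begin{lemma}\label{basic}
Let $\gamma$ be a ground state with density $\rho$, potential $V=g\rho^\alpha$ and real eigenfunctions $u_j$.
\begin{enumerate}
\item (Bounds) $\lambda_N\le e_p$ and $\|V\|_\infty+\|\gamma\|_{L^2\to H^2}\le C$.
\item (First integral) $\sum_j(u_j'^2+\lambda_ju_j^2)+\frac1pV\rho=0$.
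\item (Exchange) Let $f\in\Ran\gamma$ and $h\in H^2$ be real unit vectors. If $\|h\|_\infty\le C$ and $h$ is orthogonal to $\Ran\gamma\cap\{f\}^\perp$, then
$$\langle h,H_Vh\rangle-\langle f,H_Vf\rangle\ge c\int(h^2-f^2)^2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Removing $u_N$ and using concavity, we get $J(N-1)\le J(N)-\lambda_N$. Hence $\lambda_N\le J(1)\le e_p$. A unit vector $f\in\Ran\gamma$ satisfies $|f(x)|^2\le\|f'\|_2\le\|V\|_\infty^{1/2}$. Thus $\rho\le\|V\|_\infty^{1/2}$, which bounds $V$ and $H_V\gamma$.

(2) By \eqref{EL}, the left side has derivative zero. It vanishes at infinity.

(3) This is the argument that excludes unfilled shells \cite{BLLS}. We compare $\gamma$ with the projection $\gamma-|f\rangle\langle f|+|h\rangle\langle h|$ and use the uniform convexity of $s^p$ on bounded intervals.
\end{proof}

\subsection{The one-particle problem}
The second eigenvalue of $H_U$, when there is one, equals $-\e^2$. So if $W$ is real and $\|W-U\|_\infty$ is small, $H_W$ has a simple lowest eigenvalue $-k_W^2$, and the rest of its spectrum lies above $-\frac1{10}$. Let $\phi_W>0$ be the normalized eigenfunction, and put
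$$\NN(W)=W-g\phi_W^{2\alpha}.$$
We call $W$ \emph{centered} if $\int_{-1}^1xW(x)\,dx=0$.

\begin{lemma}\label{one}
Let $W,\tilde W$ be sufficiently close to $U$ in $L^\infty$. Then
\begin{equation}\label{log}
|k_W-k_{\tilde W}|+\|\phi_W-\phi_{\tilde W}\|_{H^2}+\big\|\big(\log(\phi_W/\phi_{\tilde W})\big)'\big\|_\infty\le C\|W-\tilde W\|_\infty .
\end{equation}
In particular, $\phi_W=Q\exp O\big((1+|x|)\|W-U\|_\infty\big)\le Ce^{-0.95|x|}$. If both potentials are centered, then
\begin{equation}\label{nondeg}
\|W-\tilde W\|_\infty\le C\|\NN(W)-\NN(\tilde W)\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Perturbation theory bounds the first two terms in \eqref{log}, and hence the third on any fixed interval. For large $x$, the function $m=\phi_W'/\phi_W$ lies in $[-2,-\frac12]$ and solves $m'=k_W^2-W-m^2$. So $n=m-\tilde m$ is a bounded solution of $n'=|m+\tilde m|n+O(\|W-\tilde W\|_\infty)$. Integrating from $+\infty$ gives the bound. Negative $x$ are treated alike.

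The derivative of $\NN$ on $L^\infty$ is norm continuous in $(p,W)$. For \eqref{nondeg} it therefore suffices to bound it from below on centered functions at $p=2$, $W=U$. There it maps $w$ to $w-8Q\psi$, where
$$(H_U+1)\psi=(w-b)Q,\qquad b=\textstyle\int wQ^2,\qquad\psi\perp Q.$$
This is the identity minus a compact operator, so we only need injectivity.

If $w=8Q\psi$, then $L\psi=-bQ$ with $L=H_{3U}+1$. We argue as in \cite{We}. Since $L(xQ)'=-2Q$ and $\langle(xQ)',Q\rangle=\frac12$, pairing with $(xQ)'$ gives $b=0$. The kernel of $L$ is spanned by $Q'$, so $w$ is a multiple of $U'$. As $U'$ is not centered, $w=0$.
\end{proof}

\subsection{Chains}
Let $(x_i)_{i\in I}$ be increasing, where $I\subset\Z$ is an interval, and let $d(x)$ be the distance from $x$ to these centers. For a potential $V$ and $\ell>0$, put
$$W_i=V(\cdot+x_i)\mathbf 1_{[-\ell,\ell]}.$$
We call $V$ an \emph{$(\ell,\eta)$-chain} if $\eta\ge e^{-\ell}$ and
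$$x_{i+1}-x_i\ge3\ell,\qquad 0\le V\le C_0e^{-1.9d},\qquad \|W_i-U\|_\infty\le\eta .$$
Here $C_0$ is a large absolute constant, and $\eta$ is always small. We write $\phi_i=\phi_{W_i}(\cdot-x_i)$. The next lemma is the usual multiple-well reduction \cite{HS}, with constants independent of the number of wells.

\begin{lemma}\label{wells}
If $V$ is an $(\ell,\eta)$-chain, the spectrum of $H_V$ below $-\frac14$ lies within $C\eta$ of $-1$. The corresponding spectral projection $P$ has rank $|I|$, and
\begin{equation}\label{tight}
\Big\|\sqrt{\rho_P}-\Big(\sum\phi_i^2\Big)^{1/2}\Big\|_\infty\le Ce^{-5\ell/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\beta=e^{-5\ell/2}$. Let $T:\ell^2(I)\to L^2$ send the $i$-th basis vector to $\phi_i$. The decay of $V$ and $\phi_i$ gives
$$|(H_V+k_{W_i}^2)\phi_i|\le Ce^{-1.9d-0.95|x-x_i|}\mathbf 1_{|x-x_i|\ge\ell}\le C\beta e^{-0.1|x-x_i|}.$$
By Schur's test, $T^*T=1+O(\beta)$ and $H_VT=-T\operatorname{diag}(k_{W_i}^2)+O(\beta)$.

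Choose a partition $\sum\chi_i^2=1$ with $\chi_i=1$ on $[x_i-\ell,x_i+\ell]$, support in $[x_{i-1}+\ell,x_{i+1}-\ell]$, and $|\chi_i'|\le C/\ell$. The IMS localization formula gives
$$\langle f,H_Vf\rangle\ge-\big(\tfrac1{10}+C\ell^{-2}\big)\|f\|_2^2-2\sum|\langle f,\chi_i\phi_i\rangle|^2 .$$
If $f\perp\Ran T$, the last sum is at most $Ce^{-\ell}\|f\|_2^2$.

Let $\Pi$ be the projection onto $\Ran T$. Up to $O(\beta)$, the operator $H_V$ is thus block diagonal with respect to $\Pi$. One block is $-1+O(\eta)$ and the other is at least $-\frac15$. This locates the spectrum and gives $\|P-\Pi\|\le C\beta$. Moreover,
$$H_V(P-\Pi)=H_VP(P-\Pi)-(1-P)H_V\Pi=O(\beta).$$
Hence $\|P-TT^*\|_{L^2\to L^\infty}\le C\beta$. Since $\sqrt{\rho_P(x)}=\|P(x,\cdot)\|_2$, \eqref{tight} follows.
\end{proof}

\section{Profile decomposition for ground states}

\begin{theorem}[Profiles]\label{profiles}
Let $p_n\uparrow2$, and let $\gamma_n$ be ground states for the exponents $p_n$, with arbitrary particle numbers. Then every weak-$*$ limit of translates of $\gamma_n$ is either zero or the projection onto a translate of $2^{-1/2}\sech$.
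\end{theorem}

\begin{proof}
After translation, assume $\gamma_n\rightharpoonup^*\gamma$. By Lemma \ref{basic}(1), the kernels are bounded in $C^1$. Thus the densities $\rho_n$ converge locally uniformly to $\rho=\rho_\gamma$, and the potentials $V_n$ converge to $V=4\rho$. It follows that $H_{V_n}\to H_V$ in the strong resolvent sense.

Along a subsequence, the highest occupied eigenvalue tends to some $\mu\le-\frac13$. Then $\mathbf 1(H_V<\mu)\le\gamma\le\mathbf 1(H_V\le\mu)$. Eigenvalues on the line are simple, so
\begin{equation}\label{aufbau}
\gamma=\nu(H_V),\qquad \nu=1\text{ on }(-\infty,\mu),\quad 0\le\nu(\mu)\le1,\quad \nu=0\text{ on }(\mu,\infty).
\end{equation}

\medskip\noindent\textbf{Step 1. Some translates of $V$ tend to zero.}
Let $\chi^2+\bar\chi^2=1$, where $\chi=1$ on $[-L,L]$, $\chi=0$ outside $[-L-1,L+1]$, and both derivatives are bounded uniformly in $L$. Let $N$ be the rank of $\gamma_n$, and let $m$ be the integer part of $\Tr\chi\gamma_n\chi$. By localization and \eqref{relax},
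$$J(N-m)+me_{p_n}\ge\E(\gamma_n)\ge\E(\chi\gamma_n\chi)+J(N-m)-C.$$
Hence $\E(\chi\gamma_n\chi)-e_{p_n}\Tr\chi\gamma_n\chi\le C$, uniformly in $L$. For fixed $L$ and $W=\chi^2V$, the left side equals
$$\Tr\big((H_W+\tfrac13)\chi\gamma_n\chi\big)+\tfrac18\textstyle\int W^2+o(1).$$
Let $-k_j^2$ be the negative eigenvalues of $H_W$. The sharp Lieb--Thirring inequality $\sum k_j^3\le\frac3{16}\int W^2$ \cite{LT} now gives
$$\sum_j\Big(\tfrac23k_j^3-(k_j^2-\tfrac13)_+\Big)\le C.$$
Each summand is positive unless $k_j=1$, because $\frac23k^3-k^2+\frac13=\frac13(k-1)^2(2k+1)$.

A negative point $\lambda\ne-1$ in the essential spectrum of $H_V$ would produce arbitrarily many eigenvalues of $H_W$ near $\lambda$ as $L\to\infty$. So there is no such point. Let $V^{(1)}$ be a locally uniform limit of translates $V(\cdot+y)$ with $y\to\infty$. The spectrum of $H_{V^{(1)}}$ lies in the essential spectrum of $H_V$. Its negative part is therefore at most one simple eigenvalue.

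Repeating this operation, we obtain a limit $V^{(2)}\ge0$ with no negative spectrum. On the line this forces $V^{(2)}=0$. A diagonal argument gives points $y_m$ with $V(\cdot+y_m)\to0$ locally uniformly.

\medskip\noindent\textbf{Step 2. The occupation numbers.}
Fix $z\notin\R$. We use the classical fact \cite{GD} that the products of two solutions of $H_V\psi=z\psi$ span the solutions of
\begin{equation}\label{third}
F'''+4(V+z)F'+2V'F=0.
\end{equation}
With the eigenfunctions in $\gamma_n$, put $F_n=1+2\sum_j u_j^2/(\lambda_j-z)$. Then
$$F_n'''+4(V_n+z)F_n'+2V_n'F_n=2(V_n-4\rho_n)'.$$
The functions $F_n$ are bounded in $C^2$, and $F_n-1$ is the density of $2\gamma_n(H_{V_n}-z)^{-1}$. Write the diagonal Green function of $H_V$ as $G(x,x)=\int(\lambda-z)^{-1}dm_x(\lambda)$. Passing to the limit, we find that
$$F(x)=1+2\int\frac{\nu(\lambda)}{\lambda-z}\,dm_x(\lambda)$$
is a bounded solution of \eqref{third}.

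Let $\psi_\pm$ be the solutions of $H_V\psi=z\psi$ decaying at $\pm\infty$. Each is unbounded at the other end, while $\psi_-\psi_+$ is a multiple of the bounded function $G(x,x)$. So $F$ is a multiple of $G(x,x)$. Since $|F-1|\le2\rho/|\operatorname{Im}z|$, we have $F(y_m)\to1$. Also $G(y_m,y_m)\to1/(2\sqrt{-z})$. Thus $F=2\sqrt{-z}\,G(x,x)$. By Stieltjes inversion,
\begin{equation}\label{occ}
\nu(\lambda)=\sqrt{-\lambda}\quad\text{for spectrally almost every }\lambda<0 .
\end{equation}

\medskip\noindent\textbf{Step 3. No state is partly occupied.}
Suppose that $H_Vu=\mu u$ with $u$ real and normalized, and that $0<\nu(\mu)<1$. Put $f_n=\gamma_nu/\|\gamma_nu\|_2$. Then $f_n\to\sqrt{\nu(\mu)}\,u$ locally uniformly. Since $(H_{V_n}-\mu)u\to0$ in $L^2$, the energies of both $u$ and $f_n$ tend to $\mu$. This contradicts Lemma \ref{basic}(3) with $f=f_n$ and $h=u$.

By \eqref{aufbau} and \eqref{occ}, it follows that either $\gamma=0$, or $\gamma=|u\rangle\langle u|$ with $-u''-4u^3=-u$.
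\end{proof}

\begin{corollary}[Profile decomposition]\label{decomp}
Let $p<2$ be close to $2$, and let $\gamma$ be a ground state with $N\ge2$. There are $N$ centers such that, with $\ell=\frac13\min(x_{i+1}-x_i)$, the potential $V=g\rho_\gamma^\alpha$ is an $(\ell,e^{-\ell})$-chain. All $W_i$ are centered, and $\gamma=P$. Moreover, $\ell\to\infty$ as $p\uparrow2$, uniformly in $N$ and $\gamma$.
\end{corollary}

\begin{proof}
Here $o(1)$ refers to $p\uparrow2$ and is uniform in $N$ and $\gamma$. By Theorem \ref{profiles}, on every interval of a given length, $V$ is $o(1)$-close to zero or to a translate of $U$. So there are points $x_1<\dots<x_M$, whose mutual distances tend to infinity, such that
$$\Big\|V-\sum U(\cdot-x_i)\Big\|_\infty=o(1).$$
Here $M\ge1$ because $\lambda_1\le e_p$. Since $U'$ is not centered, we can move each $x_i$ by $o(1)$ so that $V(\cdot+x_i)$ is centered.

Lemma \ref{wells} applies to $\sum U(\cdot-x_i)$. As $\lambda_N\le e_p<-0.3$, it gives $\lambda_j=-1+o(1)$ for $j\le N$. By \eqref{EL} and Cauchy--Schwarz, $(\sqrt{\rho_\gamma})''\ge(-\lambda_N-V)\sqrt{\rho_\gamma}$. The maximum principle then yields $\sqrt{\rho_\gamma}\le Ce^{-0.98d}$. Hence $V$ is a chain with $\eta=o(1)$, and $\gamma\le P$.

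Suppose that $h$ is a real unit vector in $\Ran(P-\gamma)$. By \eqref{tight}, $h^2\le\rho_P-\rho_\gamma=o(1)$ uniformly. By Theorem \ref{profiles}, $\Ran\gamma$ contains a real unit vector $f=Q(\cdot-x_1)+o(1)$ in $L^2$. Both have energy $-1+o(1)$, which contradicts Lemma \ref{basic}(3). Thus $\gamma=P$ and $M=N$.

Finally, \eqref{tight} gives $\sqrt{\rho_\gamma}=\phi_i+O(e^{-1.9\ell})$ for $|x-x_i|\le\ell$. Together with the decay of $\phi_i$, this shows that $\|\NN(W_i)\|_\infty\le Ce^{-1.8\ell}$. Since $\NN(U)=0$, \eqref{nondeg} gives $\|W_i-U\|_\infty\le e^{-\ell}$.
\end{proof}

\section{The force between neighboring profiles}

In this section $V$ is any $(\ell,\eta)$-chain, and $0$ and $R$ are two consecutive centers. We put $a=\frac14\log(1/\eta)\le\ell/4$ and consider $y\in[a,R-a]$. In view of Lemma \ref{basic}(2), we want to compute
$$\sigma_P(y)=(\partial_x\partial_{x'}P)(y,y)+(H_VP)(y,y).$$

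\subsection{Reflection coefficients}
Let $\C$ be the circle $|\kappa-1|=\frac1{100}$, and let $\oint$ stand for $\frac1{2\pi i}\int_\C d\kappa$. Then $P=\oint2\kappa(H_V+\kappa^2)^{-1}$. Put $V_-=V\mathbf 1_{x<y}$ and $V_+=V\mathbf 1_{x>y}$, and define
$$r_\pm(y,\kappa)=2\kappa\,(H_{V_\pm}+\kappa^2)^{-1}(y,y)-1 .$$

When $y=R/2$, the potentials $V_\pm$ are chains. For other $y$ they differ from these chains by at most $C_0e^{-1.9d(y)}$. So by Lemma \ref{wells} the resolvents are bounded on $\C$, and the spectral theorem gives
\begin{equation}\label{split}
r_\pm(y,\kappa)=\int\frac{dm_\pm(k)}{\kappa-k}+h_\pm(y,\kappa).
\end{equation}
Here $h_\pm$ is holomorphic in the disc bounded by $\C$. The measure $m_\pm$ depends on $y$, is nonnegative, and is supported where $|k-1|\le C(\eta+e^{-1.9d(y)})$. We denote its mass by $\rho_\pm(y)$. Thus
$$\rho_\pm=\oint r_\pm,\qquad h_\pm(y,k)=\oint\frac{r_\pm}{\kappa-k}.$$

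\begin{lemma}\label{system}
For $y\in[a,R-a]$, $d=d(y)$ and real $k=1+O(\eta)$,
\begin{align}
\rho_P&=\rho_-+\rho_++O(e^{-3.8d}),\label{rho}\\
-\tfrac14\sigma_P&=\iint(s+s')\,dm_-(s)dm_+(s')+\sum_\pm\int s^2h_\pm(y,s)\,dm_\mp(s)+O(e^{-7.6d}),\label{sigma}\\
\partial_y\rho_-&=-(2+O(\eta))\rho_-+O(e^{-3.8d}),\label{ode1}\\
\partial_yh_-(y,k)&=-2kh_-(y,k)-2\rho_-+\frac V{2k}+O(e^{-3.8d}).\label{ode2}
\end{align}
There is a number $B=B(p)$, with $B\to-2$ as $p\to2$, such that
\begin{equation}\label{initial}
\begin{aligned}
e^{2a}\rho_-(a)&=A+O(\eta^{2/5}),\\
e^{2a}h_-(a,k)&=B-2Aa+2p\int_0^ae^{2\e x}dx+O(\eta^{2/5}).
\end{aligned}
\end{equation}
The same holds for $\rho_+$ and $h_+$ after the reflection $y\mapsto R-y$.
\end{lemma}

\begin{proof}
With $w=e^{-\kappa|\cdot-y|}$, the resolvent identity gives
$$2\kappa r_\pm=\int V_\pm w^2+\int V_\pm w\,(H_{V_\pm}+\kappa^2)^{-1}(V_\pm w).$$
Since $d(x)\ge d(y)-|x-y|$ and $\operatorname{Re}\kappa\ge0.99$, we get $|r_\pm|\le Ce^{-1.9d}$ on $\C$.

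Let $\psi_\pm$ solve $H_V\psi=-\kappa^2\psi$ and decay at $\pm\infty$. Then
$$r_\pm=\frac{\kappa\psi_\pm\pm\psi_\pm'}{\kappa\psi_\pm\mp\psi_\pm'}(y).$$
We can therefore normalize so that $\psi_\pm(y)=1+r_\pm$ and $\psi_\pm'(y)=\mp\kappa(1-r_\pm)$. For $x\le x'$, the Green function of $H_V$ is then $\psi_-(x)\psi_+(x')/(2\kappa(1-r_-r_+))$. Consequently,
$$\rho_P=\oint\frac{(1+r_-)(1+r_+)}{1-r_-r_+},\qquad \sigma_P=-4\oint\frac{\kappa^2r_-r_+}{1-r_-r_+}.$$
Inserting \eqref{split}, we obtain \eqref{rho} and \eqref{sigma}.

The equation for $\psi_-$ is equivalent to the Riccati equation
$$\partial_yr_-=-2\kappa r_-+\frac V{2\kappa}(1+r_-)^2=-2\kappa r_-+\frac V{2\kappa}+O(e^{-3.8d}).$$
Integrating it over $\C$ against $1$ and $(\kappa-k)^{-1}$ gives \eqref{ode1} and \eqref{ode2}.

For \eqref{initial}, consider first the single well $U$, marked by a superscript $0$. The computations above apply to it for all large $y$, with $d=y$ and $\rho_+^0=0$. By \eqref{rho} and \eqref{tail}, $\rho_-^0=Ae^{-2y}+O(e^{-3.8y})$. Then \eqref{ode2} reads
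$$\partial_y\big(e^{2y}h_-^0(y,1)\big)=-2A+2pe^{2\e y}+O(e^{-1.8y}).$$
So there is a number $B$ with
$$e^{2y}h_-^0(y,1)=B-2Ay+2p\int_0^ye^{2\e x}dx+O(e^{-1.8y}).$$
The error is uniform in $p$, and hence $B$ is continuous in $p$. At $p=2$ we have $\psi_-=e^{\kappa x}(\kappa-\tanh x)$, and
$$r_-^0=\frac{\sech^2y}{2\kappa(\kappa-\tanh y)-\sech^2y}=\frac{2e^{-2y}}{\kappa(\kappa-1)}+O(e^{-4y}).$$
Thus $e^{2y}h_-^0(y,1)\to-2$, that is, $B(2)=-2$.

Now take $y=a$. The potentials $V_-$ and $U\mathbf 1_{x<a}$ differ by at most $\eta$ for $x\ge-\ell$. For $x<-\ell$ they differ by $O(e^{-1.9d(x)})$, and the Green function of the second one at $(x,a)$ is $O(e^{-0.95|x|})$. By the resolvent identity, $r_--r_-^0=O(\eta)$ on $\C$. Since $e^{2a}\eta=\eta^{1/2}$ and $e^{-1.8a}\le\eta^{2/5}$, \eqref{initial} follows.
\end{proof}

\subsection{The force law}
Put $D=\int_0^\infty e^{-2\e s}\big((1+e^{-4s})^\alpha-1\big)ds$ and, for $\e>0$,
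$$\Psi(R)=A+B-AR+p\,\frac{e^{\e R}-1}\e+(2pD-2^{p-1})e^{\e R}.$$

\begin{proposition}[Force law]\label{force}
Suppose that $R\le\eta^{-1/20}$, and put $q(y)=e^{-2y}+e^{-2(R-y)}$. Then
\begin{equation}\label{relative}
\rho_P=Aq\,\big(1+O(\eta^{2/5})\big)\quad\text{on }[a,R-a].
\end{equation}
If in addition $V=4p\,q^\alpha(1+O(\eta^{2/5}))$ on this interval, then
\begin{equation}\label{law}
-\frac{e^{2R}}{8A}\Big(\sigma_P+\frac1pV\rho_P\Big)(R/2)=\Psi(R)+O(\eta^{2/5}Re^{\e R}).
\end{equation}
\end{proposition}

\begin{proof}
Integrating \eqref{ode1} from $a$, we get $\rho_-=Ae^{-2y}(1+O(\eta^{2/5}))+O(e^{-3.8d})$. With the reflected estimate and \eqref{rho}, this proves \eqref{relative}. Next, integrating \eqref{ode2} from $a$ to $R/2$ gives, for $k=1+O(\eta)$,
$$e^Rh_\pm(R/2,k)=B-AR+2pI+O(\eta^{2/5}Re^{\e R}),$$
where
$$I=\int_0^{R/2}e^{2x}q^\alpha dx=\frac{e^{\e R}-1}{2\e}+De^{\e R}+O(e^{-R}).$$
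At $y=R/2$, the measures $m_\pm$ are supported within $C\eta$ of $1$. Up to errors $O(\eta^{2/5}Re^{\e R})$, \eqref{sigma} and \eqref{relative} therefore give
$$e^{2R}\sigma_P=-8A^2-8A(B-AR+2pI),\qquad \tfrac1pe^{2R}V\rho_P=2^{p+2}Ae^{\e R}.$$
Their sum yields \eqref{law}.
\end{proof}

As $\e\to0$ we have $A\to2$, $B\to-2$ and $D\to\frac14$. Together with \eqref{tail}, this shows that
$$\Psi(0)=-1+o(1),\qquad\Psi'(R)=2(e^{\e R}-1)+O(\e e^{\e R}),\qquad\Psi''>0.$$
In particular, $\Psi(s/\sqrt\e)\to s^2-1$ locally uniformly. Hence $\Psi$ has a unique positive zero $R_*$, and $\sqrt\e R_*\to1$. We also have
\begin{equation}\label{Psi}
\begin{aligned}
\Psi'(R)&\ge c\sqrt\e\,e^{\e R}&&(R\ge R_*-1),\\
|\Psi(R)|&\ge c\sqrt\e\,e^{\e R}\min\{1,|R-R_*|\}&&(R\ge0).
\end{aligned}
\end{equation}
The second bound follows from the first when $R\ge R_*$, and from convexity when $R\le R_*$.

\section{Structure and existence: Proof of Theorem \ref{main} (1) and (2)}

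\begin{proposition}[Equal spacing]\label{spacing}
Let $p<2$ be close to $2$, and let $\gamma$ be a ground state with $N\ge2$, with the centers of Corollary \ref{decomp}. Then each of
$$|x_{i+1}-x_i-R_*|,\qquad|\lambda_j+1|,\qquad\Big\|\rho_\gamma-\sum Q(\cdot-x_m)^2\Big\|_\infty,$$
$$\sup_{[x_i,x_{i+1}]}\Big|\frac{\rho_\gamma}{Q(\cdot-x_i)^2+Q(\cdot-x_{i+1})^2}-1\Big|$$
is at most $e^{-R_*/20}$.
\end{proposition}

\begin{proof}
Let $\eta=e^{-\ell}$. By Lemma \ref{basic}(2), $\sigma_P+\frac1pV\rho_P=0$. Consider a gap of length $R\le\eta^{-1/20}$. Since $V=g\rho_P^\alpha$, the additional hypothesis of Proposition \ref{force} follows from \eqref{relative} and \eqref{tail}. So
\begin{equation}\label{balance}
|\Psi(R)|\le C\eta^{2/5}Re^{\e R}.
\end{equation}

\medskip\noindent\textbf{Step 1. The shortest gap.}
It has length $3\ell\le\eta^{-1/20}$, and \eqref{balance} gives $\Psi(3\ell)=o(1)$. Therefore $3\ell\sqrt\e\to1$. In particular, $\eta$ is smaller than any power of $\e$.

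\medskip\noindent\textbf{Step 2. There are no long gaps.}
Suppose that $[0,R]$ is a gap with $R>\eta^{-1/20}$. Write \eqref{ode1} as $\rho_-'=-b\rho_-+O(e^{-3.8d})$ with $b=2+O(\eta)$. On $[a,0.6R]$ the error is $O(e^{-2.5y})$. Hence, by \eqref{initial}, $\rho_-(y)$ is comparable there to $\exp(-2a-\int_a^yb)$. The reflected statement holds for $\rho_+$. So we can choose $y\in(0.49R,0.51R)$ with $\rho_-(y)=\rho_+(y)$.

By \eqref{rho}, $V\ge c\rho_-^\alpha$ on $[a,y]$. We integrate \eqref{ode2} from $a$ to $y$. The term $V/(2k)$ contributes at least
$$c\int_0^{y-a}e^{-2ks}\rho_-(y-s)^\alpha ds\ge c\rho_-(y)^\alpha\int_0^{y-a}e^{-3\e s}ds\ge\frac c\e\rho_-(y)^\alpha .$$
The other terms and the initial value contribute at most
$$C(R+\eta^{-1})e^{-2y+C\eta R}\le CR^{20}e^{-2y+C\eta R}$$
in absolute value. This is negligible, because $\rho_-(y)^\alpha\ge ce^{-2y+2\e y-C\eta R}$, while $\eta\ll\e$ and $\log R\ll\e R$.

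Thus $h_-(y,k)\ge c\e^{-1}\rho_P(y)^\alpha$ on the support of $m_+$, and similarly for $h_+$. Now \eqref{sigma} gives $-\sigma_P(y)\ge c\e^{-1}\rho_P(y)^p$. For small $\e$ this contradicts $-\sigma_P=\frac gp\rho_P^p$.

\medskip\noindent\textbf{Step 3. Conclusion.}
Every gap satisfies \eqref{balance} with $R\le\eta^{-1/20}$. By \eqref{Psi}, $|R-R_*|\le\eta^{1/4}$. In particular, $\eta\le Ce^{-R_*/3}$. The second and third quantities in the statement are $O(\eta)$ by Lemmas \ref{wells} and \ref{one}. The fourth is $O(\eta^{2/5})$: use \eqref{relative} where $d\ge a$, and \eqref{tight} with \eqref{log} where $d\le a$.
\end{proof}

In Section 6 we will define $R_p$ so that $|R_p-R_*|\le e^{-R_*/20}$. Theorem \ref{main}(2) then follows from Proposition \ref{spacing}, the case $N=1$ being explicit.

\begin{proof}[Proof of Theorem \ref{main} (1)]
We argue by induction, with the trial states of \cite{GLN}. By Lemma \ref{GLN}, $J(1)$ is attained. Let $0<K<N$, and let $\gamma_1,\gamma_2$ be ground states with $K$ and $N-K$ particles. In this proof, constants may depend on these states.

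By Proposition \ref{spacing}, their eigenvalues $-k^2$ satisfy $k_-\le k\le k_+$, where $k_\pm=1\pm\e/10$. Their potentials decay exponentially. So at each end, every eigenfunction and its derivative are asymptotic to nonzero multiples of $e^{-k|x|}$.

Translate $\gamma_2$ by a large distance $L$. Let $u_1,\dots,u_N$ be the two families together, let $S$ be their Gram matrix, and let $\gamma=\sum(S^{-1})_{jm}|u_j\rangle\langle u_m|$ be the projection onto their span. With $V=g(\rho_{\gamma_1}+\rho_{\gamma_2})^\alpha$, concavity gives
$$\E(\gamma)\le\E(\gamma_1+\gamma_2)+\sum_{j,m}(S^{-1}-1)_{jm}\langle u_m,H_Vu_j\rangle .$$
Put $\tau=Le^{-k_-L}$. If $j,m$ belong to different families, both factors in the sum are $O(\tau)$. Otherwise the first is $O(\tau^2)$ and the second is bounded.

Next, $(s+t)^p-s^p-t^p\ge(2^p-2)\min\{s,t\}^p$ for $s,t\ge0$. Applying this near $x=L/2$, we obtain
$$J(N)\le J(K)+J(N-K)-ce^{-pk_+L}+CL^2e^{-2k_-L}.$$
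Since $pk_+<2k_-$, the binding inequality is strict. By Lemma \ref{GLN}, $J(N)$ is attained.
\end{proof}

\section{Crystallization: Proof of Theorem \ref{main} (3)}

\subsection{Infinite chains in equilibrium}
From now on $R=R_*$, $\ell=(R-1)/3$, $r=R^{-100}$ and $c_0=\frac1{20}$. We parametrize infinite chains by real points $(t,v)$ in the ball of radius $r$ in $\ell^\infty(\Z)\times\ell^\infty(\Z;C[0,R])$.

The centers are given by $x_0=0$ and $x_{i+1}=x_i+R+t_i$. We identify $[0,R]$ with $[x_i,x_{i+1}]$ by the map that has slope $1$ on $[0,\ell]$ and $[R-\ell,R]$ and is affine in between. Functions attached to different $t$ are compared through this identification. On $[x_i,x_{i+1}]$ we put
$$\rho_t=Q(\cdot-x_i)^2+Q(\cdot-x_{i+1})^2,\qquad V=g\big(\rho_t(1+v_i)\big)^\alpha .$$
By \eqref{tail}, $V$ is an $(\ell,\eta)$-chain with $\eta=C\|v\|+e^{-\ell}$. Both hypotheses of Proposition \ref{force} hold in every gap.

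We call $(t,v)$ an \emph{equilibrium} if $\|t\|,\|v\|\le e^{-c_0R}$, all $W_i$ are centered, and
$$\rho_P=\rho_t(1+v),\qquad\Big(\sigma_P+\frac1pV\rho_P\Big)(y_i)=0\quad\text{for all }i,$$
where $y_i=\frac12(x_i+x_{i+1})$.

To compare two equilibria, we need Lipschitz bounds for the errors in \eqref{tight} and \eqref{law}. We get them from analyticity.

\begin{lemma}\label{analytic}
Let $\Phi$ be a Banach-valued holomorphic map on the ball of radius $r$ in the complexification of a real Banach space. Suppose that $\|\Phi\|\le e^{3R}$, and that $\|\Phi\|\le\beta$ at real points, where $\beta\ge e^{-R}$. Then for every $\delta>0$, the Lipschitz constant of $\Phi$ on the real ball of radius $r/2$ is at most $C_\delta r^{-1}e^{\delta R}\beta$.
\end{lemma}

\begin{proof}
Restrict $\Phi$ to a complex disc of radius $r/2$ with real center and real direction. Apply the two-constants theorem in both half discs. On the concentric disc of radius $\theta r$, it gives $\|\Phi\|\le\beta(e^{3R}/\beta)^{C\theta}\le\beta e^{4C\theta R}$. Choose $\theta$ small and use Cauchy's estimate.
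\end{proof}

\begin{proposition}[Uniqueness]\label{unique}
If $p<2$ is close to $2$, there is at most one equilibrium.
\end{proposition}

\begin{proof}
\textbf{Step 1. The error terms.} Define
\begin{align*}
F_i(t,v)&=(\rho_P-\phi_i^2-\phi_{i+1}^2)/\rho_t\quad\text{on }[x_i,x_{i+1}],\\
E_i(t,v)&=-\frac{e^{2(R+t_i)}}{8A}\Big(\sigma_P+\frac1pV\rho_P\Big)(y_i)-\Psi(R+t_i).
\end{align*}
By Lemma \ref{one}, $\phi_{W_i}$ is comparable to $Q$ on $[-2R,2R]$. Also $\rho_t\ge ce^{-R}$. So at real points, \eqref{tight} and \eqref{law} give
\begin{equation}\label{real}
\|F\|\le Ce^{-\ell},\qquad\|E\|\le CR\,(\|v\|+e^{-\ell})^{2/5}.
\end{equation}

We claim that $F$ and $E$ extend holomorphically to the complex ball of radius $r$, with norms at most $e^{3R}$. The function $Q$ is holomorphic in a strip, and $Q(x+is)/Q(x)=1+O(s)$. Hence $\rho_t$ and $V$ extend, with $|\rho_t|\ge ce^{-R}$. The functions $\phi_{W_i}$ extend by analytic perturbation theory. Outside $[-\ell,\ell]$ they are exponentials, so they can be evaluated at complex points.

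Let $s$ be the slope of our identification. In the fixed variable, the Green function of $H_V+\kappa^2$ is the kernel of the inverse of the bilinear form
$$\int\big(s^{-1}f'h'+s(\kappa^2-V)fh\big),\qquad f,h\in H^1(\R).$$
At $(t,v)=0$ this inverse is bounded uniformly for $\kappa\in\C$, by Lemma \ref{wells}. The form is holomorphic in $(t,v)$ and varies by $O(r)$. By a Neumann series, the Green function is holomorphic and bounded. It solves the differential equation in each variable off the diagonal, so the same is true of its one-sided first derivatives and its mixed derivative. Integrating over $\C$, we find that $\rho_P$ and $\sigma_P$ are holomorphic and bounded. This proves the claim.

Now let $(t,v)$ and $(\tilde t,\tilde v)$ be equilibria, and put $\Delta=\|t-\tilde t\|+\|v-\tilde v\|$. We use Lemma \ref{analytic} with $\delta=c_0/20$ and \eqref{real}. For $E$, we apply it once in $v$, with $\beta=1$. We apply it again in $t$, at a fixed $v$ with $\|v\|\le e^{-c_0R}$, with $\beta=e^{-c_0R/3}$. For large $R$ this yields
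\begin{align}
\|F-\tilde F\|&\le e^{-3\ell/4}\Delta,\label{dF}\\
\|E-\tilde E\|&\le e^{c_0R/10}\|v-\tilde v\|+e^{-c_0R/4}\|t-\tilde t\|.\label{dE}
\end{align}

\medskip\noindent\textbf{Step 2. The wells.}
By definition, $\|W_i-\tilde W_i\|_\infty\le C\Delta$. On $[x_i,x_i+\ell]$ an equilibrium satisfies
$$V=g\phi_i^{2\alpha}(1+\omega)^\alpha,\qquad\omega=(\phi_{i+1}^2+\rho_tF_i)/\phi_i^2,$$
and there is a similar formula on $[x_i-\ell,x_i]$. By \eqref{log}, \eqref{real} and \eqref{dF},
$$|\omega|\le Ce^{-\ell},\qquad|\omega-\tilde\omega|\le Ce^{-3\ell/4}\Delta.$$
On $[-\ell,\ell]$ we have $\NN(W_i)=g\phi_{W_i}^{2\alpha}((1+\omega)^\alpha-1)$. Outside this interval, $\NN(W_i)=-g\phi_{W_i}^{2\alpha}$ and $\phi_{W_i}\le Ce^{-0.95\ell}$. Therefore $\|\NN(W_i)-\NN(\tilde W_i)\|_\infty\le Ce^{-3\ell/4}\Delta$. By \eqref{nondeg},
\begin{equation}\label{dW}
\sup_i\|W_i-\tilde W_i\|_\infty\le Ce^{-3\ell/4}\Delta .
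\end{equation}

\medskip\noindent\textbf{Step 3. The density.}
On $[x_i,x_{i+1}]$ an equilibrium satisfies
$$v_i=F_i+\sum_{j=i,i+1}\frac{Q(\cdot-x_j)^2}{\rho_t}\Big(\frac{\phi_j^2}{Q(\cdot-x_j)^2}-1\Big).$$
The weights in front of the brackets are bounded, and so are their derivatives in $t_i$. By \eqref{log}, each bracket is $CR$-Lipschitz in $W_j$. For fixed $W_j$, the bracket and its derivative in $t_i$ are at most $CR\|W_j-U\|_\infty\le CRe^{-c_0R}$. With \eqref{dF} and \eqref{dW}, we get
\begin{equation}\label{dv}
\|v-\tilde v\|\le e^{-c_0R/2}\Delta .
\end{equation}

\medskip\noindent\textbf{Step 4. The gaps.}
An equilibrium satisfies $\Psi(R+t_i)=-E_i$. By \eqref{Psi}, \eqref{dE} and \eqref{dv},
$$c\sqrt\e\,\|t-\tilde t\|\le2e^{-c_0R/4}\Delta .$$
Since $\sqrt\e R\to1$, this and \eqref{dv} give $\Delta\le\frac12\Delta$ for small $\e$. Hence $\Delta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (3)}
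Fix $p<2$ close to $2$. Let $\gamma_N$ be ground states, which exist by part (1), and let $\min\{i_N,N-i_N\}\to\infty$. Translate and relabel so that the center with index $i_N$ becomes $x_0=0$.

By Lemma \ref{basic}(1) and Proposition \ref{spacing}, every subsequence has a further subsequence along which all centers converge and the potentials converge locally uniformly to some $V$. By Lemma \ref{wells}, the resolvents are uniformly bounded on $\C$. So $\gamma_N$ converges strongly to the projection $P$ associated with $V$. The bound $\|\gamma_N\|_{L^2\to H^2}\le C$ makes the kernels of $\gamma_N$, $\partial_x\gamma_N\partial_x$ and $H_{V_N}\gamma_N$ bounded and equicontinuous. Hence they converge locally uniformly.

We may therefore pass to the limit in the equation $V_N=g\rho_{\gamma_N}^\alpha$, in the first integral, in the centering conditions and in Proposition \ref{spacing}. This shows that the limit is an equilibrium. By Proposition \ref{unique}, it does not depend on the subsequence, on $\gamma_N$ or on $i_N$. Thus the whole sequence converges. We set $\gamma_\infty=P$ and $\rho_\infty=\rho_P$.

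The potential $V(\cdot+x_1)$, with centers $x_{i+1}-x_1$, is again an equilibrium. So is $V(-\,\cdot)$, with centers $-x_{-i}$. By uniqueness, $V$ is even and periodic, with period
$$R_p:=x_1,\qquad|R_p-R_*|\le e^{-R_*/20}.$$
In particular, $\sqrt{2-p}\,R_p\to1$.

By Floquet theory, $\int_0^{R_p}\rho_\infty$ is the number of Bloch bands in $\Ran P$. Since $\rho_\infty=\rho_t(1+v)$, this integer is $1$, and $\rho_\infty$ is positive and nonconstant. The band is isolated by Lemma \ref{wells}. This completes the proof of Theorem \ref{main}. \qed

\end{document}
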